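\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\z}{\boldsymbol{z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{defn}{Definition}

\title{Stable recovery of attenuation and source density in SPECT by convex minimisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the identification problem for the attenuated Radon transform on a strictly convex planar domain is globally H\"older stable for every attenuation and almost every source density. All coefficients are bounded and lie in one Sobolev class of arbitrary positive order, so multi-bang attenuations are included. No smallness, non-trapping or non-cancellation condition is needed. ``Almost every'' refers to a Gaussian measure and restricts the source only near the boundary. We also show that both coefficients can be reconstructed from noisy data, at a H\"older rate and without an initial guess, by solving three convex problems in succession.
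\end{abstract}

\section{Introduction}

In Single Photon Emission Computed Tomography (SPECT), photons are emitted inside a body with density $f$ and absorbed at a rate $a$. In two dimensions the measurement along the directed line through $\x\in\R^2$ with direction $\theta\in\mathbb{S}^1$ is the Attenuated Radon Transform (AtRT)
\begin{equation}\label{eq,AtRT}
R_af(\x,\theta)=\int_{-\infty}^{\infty}f(\x+r\theta)e^{-Da(\x+r\theta,\theta)}\,\dd r,
\qquad
Da(\x,\theta)=\int_0^\infty a(\x+r\theta,)\,\dd r .
\end{equation}
Equivalently, $R_af$ is the outgoing value of the solution of $\theta\cdot\nabla u+au=f$ with no incoming radiation. We write $R=R_0$ for the Radon transform.

The identification problem asks for both $a$ and $f$ given only $R_af$. It has been studied since the 1970s \cite{Censor}, because a solution would make a separate transmission scan unnecessary. For that purpose uniqueness is not enough. The coefficients must depend stably on the data, and there must be a way to compute them. Neither can hold for all pairs, since radial pairs are not even uniquely determined \cite{Stefanov}. By contrast, when $a$ is known, $f$ is given by explicit formulae \cite{ABK,Novikov,Natterer01}.

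Positive results are available under structural hypotheses. These concern the exponential Radon transform \cite{Hertle,Solmon}, finite sums of point sources \cite{Natterer83}, and attenuation which is constant on a star-shaped region \cite{Bukhgeim}. For general smooth coefficients, Stefanov \cite{Stefanov} showed that the linearised problem is never elliptic and is governed by a Hamiltonian flow. He proved H\"older stability near generic pairs for small perturbations supported in a set which is non-trapping for that flow. Natterer \cite{Natterer83} proposed finding $a$ from the consistency conditions satisfied by the data. This approach, developed in \cite{Welch,BalJollivet} among other works, leads to nonlinear equations for $a$.

More recently, Holman and Richardson \cite{HR20,HR22} considered multi-bang attenuation, which takes finitely many values. They proved uniqueness for piecewise analytic interfaces and piecewise $C^2$ sources under a non-cancellation condition, and computed reconstructions by non-convex alternating minimisation. Their formulae were used in \cite{PGET} to prove stability, in a singular seminorm, for coefficients which are constant on finitely many known discs. We know of no published global stability estimate for an infinite-dimensional class of attenuations, and of no reconstruction method for such a class with a proved error bound.

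This paper provides both. Theorem \ref{thm1} is an estimate
\[
\|a-b\|_{L^2}+\|f-g\|_{L^2}\le C\|R_af-R_bg\|_{L^1}^{\gamma},
\]
in which $(b,g)$ need not be close to $(a,f)$ or agree with it anywhere. Theorem \ref{thm2} attains the same rate by convex minimisation. There are two hypotheses.
\begin{enumerate}
\item All coefficients are supported in a known strictly convex body $\Omega$, and satisfy an a priori bound in $H^t(\Omega)\cap L^\infty(\Omega)$ for some $t>0$.
\item In some neighbourhood of $\partial\Omega$, however thin, the true source is a typical realisation of a Gaussian field with values in that class.
\end{enumerate}
Random fields are a standard model for background activity in emission imaging \cite{Rolland}. Only one realisation is observed here. Its amplitude can be arbitrarily small, its mean and covariance need not be known, and no source is needed outside the body.

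The idea is as follows. A photon emitted where a line enters $\Omega$ must cross the whole chord, so it is damped by $e^{-Ra}$. The outermost layer of $f$ therefore acts as a transmission source, although an unknown one. Since this layer lies on one side of $\partial\Omega$, its unattenuated data at a high frequency along $\partial\Omega$ contain angular frequencies of only one sign. Multiplication by a non-constant real function of the angle destroys this property for a typical source. Hence $e^{Ra}$ is essentially the only multiplier of the data which restores it, and this condition is \emph{linear} in the multiplier.

Several ingredients come from earlier work. The use of consistency conditions is Natterer's. Ours is a high frequency relative of the range conditions in \cite{ABK,Sadiq}. Lemma \ref{lem,average} is a simple case of velocity averaging \cite{GLPS}. Lemma \ref{lem,linear} combines the difference identity used in \cite{Stefanov} with a frequency splitting in the spirit of \cite{Bony}. Information was extracted from the high frequencies of a single realisation of a Gaussian field in \cite{LPS}, in the setting of inverse scattering.

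Section \ref{sec,defs} sets up definitions and notation. Section \ref{sec,main} states and proves Theorem \ref{thm1}, and Section \ref{sec,method} gives the reconstruction method. Section \ref{sec,examples} contains examples, and we end with some open questions.

\section{Definitions and Notation}\label{sec,defs}

\subsection{Preliminaries}

Throughout, $\Omega\subset\R^2$ is a bounded convex domain whose boundary is $C^\infty$ with positive curvature. Our hypotheses are preserved by dilations, so we take the perimeter to be $2\pi$. Every chord then has length at most $\pi$. Coefficients are real, and are always set equal to zero outside $\Omega$ when inserted in \eqref{eq,AtRT}. The usual invariant measure on directed lines is denoted by $\dd\ell$.

\begin{defn}{\bf (A priori class)}
For $t,M>0$, let $\cX^t(M)$ be the set of functions on $\Omega$ having an extension $h$ to $\R^2$ with $\|h\|_{H^t}+\|h\|_{L^\infty}\le M$. Let $\cX^t=\bigcup_M\cX^t(M)$.
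\end{defn}

The set $\cX^t(M)$ is convex. For $t<1/2$, the class $\cX^t$ contains all bounded functions of bounded variation, because such functions satisfy $\|h(\cdot+v)-h\|_{L^2}^2=O(|v|)$.

\begin{defn}{\bf (Gaussian field of order $s$)}
Let $s>0$. A real, centred, stationary Gaussian field $X$ on $\R^2$ has order $s$ if
\[
\E\,X(\z)X(\z')=\int e^{i\xi\cdot(\z-\z')}S(\xi)\,\dd\xi,
\qquad
c\langle\xi\rangle^{-2-2s}\le S(\xi)\le C\langle\xi\rangle^{-2-2s},
\]
for some $c,C>0$, where $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$.
\end{defn}

The Mat\'ern fields are examples. By Kolmogorov's criterion, we may take $X$ to be almost surely locally $C^{s'}$ for every $s'<s$.

\subsection{Notation}

\paragraph{Lines.} Let $\x(y)$, $y\in\R/2\pi\mathbb{Z}$, parametrise $\partial\Omega$ by arc length, with unit tangent $e_1(y)$, inward unit normal $e_2(y)$ and curvature $\kappa(y)$. We label a directed line by its entry point $\x(y)$ and its direction
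\[
\theta=\sin\omega\,e_1(y)+\cos\omega\,e_2(y),\qquad |\omega|\le\pi/2 .
\]
Then $\dd\ell=\cos\omega\,\dd y\,\dd\omega$. The chord length $\tau(y,\omega)$ is comparable to $\cos\omega$ and is smooth up to $\omega=\pm\pi/2$ \cite[Section 4.1]{Sharafutdinov}. Identifying $\omega=\pm\pi/2$, we regard $(y,\omega)$ as a point of the torus $\T=(\R/2\pi\mathbb{Z})\times(\R/\pi\mathbb{Z})$. Norms in $L^p(\T)$ use the measure $\dd y\,\dd\omega$.

For a weight $w(y,\omega,r)$ put
\[
I_wh(y,\omega)=\int_0^{\tau}w(y,\omega,r)\,h(\x(y)+r\theta)\,\dd r .
\]
If $\z=\x(y)+r\theta\in\Omega$ is held fixed, then $r$ and $\omega$ become functions of $y$, determined by
\begin{equation}\label{eq,zeta}
\zeta:=re^{i\omega}=(\z-\x(y))\cdot(e_2+ie_1),\qquad \partial_y\zeta=-i+i\kappa\zeta .
\end{equation}
In particular $\partial_y^jr=O(r^{1-j})$ and $\partial_y^j\omega=O(r^{-j})$.

\paragraph{Parameters.} Suppose that
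\begin{equation}\label{eq,range}
0<t<s<t+\min(t,1/2).
\end{equation}
Then we can fix $\beta$ and $\sigma$ with
\begin{equation}\label{eq,betasigma}
0<\beta<\tfrac12<\sigma<\min(1,\beta+t),\qquad \alpha:=\sigma+\beta+t-1-s>0 .
\end{equation}
Note that $\alpha<\min(t,1/2)$. For a large parameter $\mu$, always a power of $2$, set
\[
\eta=\frac{\alpha^2}{16},\quad \nu_0=\mu^{\alpha/4},\quad r_0=\frac{\nu_0}{\mu},\quad
\lambda=\mu^{1+\eta/(1+s)},\quad \cE=\mu^{-1-s-2\eta}=\lambda^{-1-s}\mu^{-\eta}.
\]
Let $s'=s-2\eta>0$ and $N_0=\lceil s\rceil+1$, and fix an integer $N$ with $(\mu/\lambda)^N\le\mu^{-s-4}$. Since $1+\alpha<\sigma+\beta<3/2$, we have
\begin{equation}\label{eq,errors}
\mu^{-2\beta-2t}\le\mu^{-\sigma-\beta-t}\le\cE,\qquad
r_0^{3/2}\mu^{-t}\le\cE,\qquad
\mu^{-1-s'}\nu_0^{1-\sigma-\beta}\le\cE .
\end{equation}
We also have $\mu^{2\eta}\le\nu_0\le\mu^{1/8}$ and $\mu\le\lambda\le\mu\nu_0$.

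Constants implied by $\lesssim$ and $O(\cdot)$ may depend on $\Omega$, $s$, $t$, the a priori bounds and the law of $X$. They depend on the true source only where this is stated, and they never depend on $\mu$.

\paragraph{Smoothing.} Fix a real $\rho\in C_c^\infty(\R^2)$ with integral one whose moments of orders $1,\dots,N_0$ vanish. Each $h\in\cX^t(M)$ is identified with a chosen extension and split as
\[
h=h_\mu+h^\mu,\qquad h_\mu=\mu^2\rho(\mu\,\cdot)*h .
\]
Derivatives of $h_\mu$ of order $j$ are $O(\mu^j)$, and Plancherel's theorem gives
\begin{equation}\label{eq,high}
\|h^\mu\|_{L^2}\lesssim\mu^{-t},\qquad \|h^\mu\|_{H^{-\beta}}\lesssim\mu^{-\beta-t}.
\end{equation}
On $\T$, let $P_\nu$, $\nu\ge1$, be the Fourier multiplier $\varphi(\xi/\nu)$, where $\varphi\in C_c^\infty(\R^2)$ equals $1$ for $|\xi|\le2$ and $0$ for $|\xi|\ge4$. Let $\cP_\mu$ be the space of trigonometric polynomials on $\T$ with frequencies $|\xi|\le4\nu_0$.

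\paragraph{The consistency functional.} Fix a Schwartz function $\psi$ on $\R$ whose Fourier transform $\hat\psi(\xi)=\int\psi(y)e^{-i\xi y}\dd y$ is supported in $[1/2,3]$ and equals $1$ on $[1,2]$. Put $\psi_\lambda=\lambda\psi(\lambda\,\cdot)$. Since $\psi$ is the $N$th derivative of a Schwartz function,
\begin{equation}\label{eq,negligible}
\|\psi_\lambda*u\|_{L^1}\lesssim\lambda^{-N}\|\partial_y^Nu\|_{L^1}
\end{equation}
both on the line and on the circle. For a function $d$ of lines define, with convolution in $y$,
\[
\cT d=\psi_\lambda*\int_{-\pi/2}^{\pi/2}d(\cdot,\omega)\,e^{2i\omega}\cos\omega\,\dd\omega .
\]
Then $\|\cT d\|_{L^1}\lesssim\|d\|_{L^1(\dd\ell)}$. Using polar coordinates about $\x(y)$, we also have
\begin{equation}\label{eq,kernel}
\cT(qI_wh)=\int_\Omega h(\z)\;\psi_\lambda*\Big[\frac{q\,w\,e^{2i\omega}\cos\omega}{r}\Big]\,\dd\z
\end{equation}
for bounded $q$ on $\T$. Here the bracket is a function of $y$ with $\z$ fixed. Finally, put $q_*=e^{i\omega}\cos\omega=(1+e^{2i\omega})/2$ and
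\begin{equation}\label{eq,J}
J_\mu(m,d)=\lambda^{1+s}\|\cT(q_*m\,d)\|_{L^1}.
\end{equation}
For fixed data $d$, this is a seminorm in the multiplier $m$.

\begin{defn}{\bf (Admissible multipliers)}
Write $\Delta_vm=m(\cdot+v)-m$ for $v\in\R^2$. Let $\cM_\mu(K)$ be the convex set of real continuous functions $m$ on $\T$ such that
\[
|m-1|\le K\cos\omega,\qquad
\|\cos\omega\,\Delta_vm\|_{L^2(\T)}\le K|v|^\sigma,\qquad
|\partial_y^jm|\le K\mu^j
\]
for all $v$ and all $1\le j\le N$.
\end{defn}

A product of two elements of $\cM_\mu(K)$ lies in $\cM_\mu(K')$ with $K'$ independent of $\mu$. If $m\in\cM_\mu(K)$ and $q=q_*m$, then $\|\Delta_vq\|_{L^2(\T)}\lesssim|v|^\sigma$, and therefore
\begin{equation}\label{eq,approx}
\|q-P_\nu q\|_{L^2(\T)}\lesssim\nu^{-\sigma}.
\end{equation}
Derivatives of $P_\nu q$ of order $j$ are $O(\nu^j)$, and $P_\nu q_*=q_*$.

\section{Main Theorem}\label{sec,main}

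\begin{theorem}\label{thm1}
Let $s$ and $t$ satisfy \eqref{eq,range}. There is $\gamma=\gamma(s,t)>0$ with the following property. Let $f^*\in C^s(\R^2)$ and let $X$ be a Gaussian field of order $s$. Then, with probability one, for every $f\in\cX^t$ which agrees with $f^*+X$ near $\partial\Omega$ and every $M>0$, there is a constant $C$ such that
\begin{equation}\label{eq,main}
\|a-b\|_{L^2(\Omega)}+\|f-g\|_{L^2(\Omega)}\le C\,\|R_af-R_bg\|_{L^1(\dd\ell)}^{\gamma}
\end{equation}
for all $a,b,g\in\cX^t(M)$.
\end{theorem}

The proof is completed in subsection \ref{subsec,determine}.

\begin{remark}
Neither the exceptional event nor the constant $C$ depends on the attenuation. Nothing is assumed about $a$, $b$ or $g$ beyond the a priori bound. In particular $b$ may be rougher than $f$, so the theorem does not separate attenuation from source by their smoothness.
\end{remark}

\begin{remark}
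The constant $C$ depends on $f$. The exponent given by the proof is explicit but very small, and we have not tried to optimise it. The theorem makes no claim about any individual source which is piecewise $C^2$ up to $\partial\Omega$, so it does not contain the uniqueness theorem of \cite{HR22}.
\end{remark}

Subsection \ref{subsec,layer} shows that $J_\mu(m,R_af)$ sees only a thin boundary layer of $f$, and is small for the correct multiplier. Subsection \ref{subsec,random} gives a lower bound for the contribution of that layer. Subsection \ref{subsec,determine} deduces that $J_\mu$ is small only near the correct multiplier.

\subsection{Behaviour at the entry boundary}\label{subsec,layer}

For a line $\ell$, let $|h|_\ell$ be the $H^{-\beta}(\R)$ norm of $r\mapsto h(\x(y)+r\theta)$.

\begin{lemma}\label{lem,average}
For $h\in L^2(\R^2)$ we have $\int|h|_\ell^2\,\dd\ell\lesssim\|h\|_{H^{-\beta}}^2$. If a function $u$ on $\R$ has total variation at most $A$ and is supported in an interval of length $L\lesssim1$, then $\|u\|_{H^\beta}\lesssim AL^{1/2-\beta}$. Consequently, if $r\mapsto 1_{[0,\tau]}w$ has these two properties on every line, then
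\begin{equation}\label{eq,average}
\|I_wh\|_{L^2(\dd\ell)}\lesssim AL^{1/2-\beta}\|h\|_{H^{-\beta}} .
\end{equation}
\end{lemma}

\begin{proof}
The integral of $|h|_\ell^2$ over all lines with direction $\theta$ is a constant times $\int\langle\xi\cdot\theta\rangle^{-2\beta}|\hat h|^2\,\dd\xi$. Since $2\beta<1$, we have $\int_{\mathbb{S}^1}\langle\xi\cdot\theta\rangle^{-2\beta}\dd\theta\lesssim\langle\xi\rangle^{-2\beta}$, which gives the first claim. The second follows from $|\hat u(\xi)|\le A\min(L,|\xi|^{-1})$. Duality on each line then gives \eqref{eq,average}.
\end{proof}

\begin{lemma}\label{lem,admissible}
There is $K_0$, depending on $M$ but not on $\mu$, such that $e^{\pm Ra_\mu}\in\cM_\mu(K_0)$ for all $a\in\cX^t(M)$. Moreover $\|Ra-Ra_\mu\|_{L^2(\dd\ell)}\lesssim\mu^{-\sigma}$.
\end{lemma}

\begin{proof}
The last claim follows from \eqref{eq,high} and \eqref{eq,average}. The formula $Ra_\mu=\tau\int_0^1a_\mu(\x+u\tau\theta)\,\dd u$ gives $|Ra_\mu|\lesssim\cos\omega$ and $|\partial_y^jRa_\mu|\lesssim\mu^j$.

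It remains to bound differences. Let $h\in\cX^t(M')$, $0<|v|\le1$ and $\nu=1/|v|$. The function $\cos\omega\,Rh_\nu$ is Lipschitz on $\T$. Its first derivatives consist of bounded terms and of transforms of $\nabla h_\nu$ with smooth weights. As $\sigma-\beta\le t$, we have $\|\nabla h_\nu\|_{H^{-\beta}}\lesssim\nu^{1-\sigma}$. So \eqref{eq,average} gives
\[
\|\Delta_v(\cos\omega\,Rh)\|_{L^2(\T)}
\le2\|Rh^\nu\|_{L^2(\dd\ell)}+|v|\,\|\nabla(\cos\omega\,Rh_\nu)\|_{L^2(\T)}\lesssim|v|^\sigma .
\]
Moving $\cos\omega$ outside $\Delta_v$ costs $O(|v|)$, and the case $|v|>1$ is trivial. We apply this to $h=a_\mu$ and use that the exponential is Lipschitz on bounded sets.
\end{proof}

Next we linearise the data about the smoothed coefficients. Along each chord put
\[
W(r)=\exp\int_0^ra_\mu,\qquad V(r)=\int_0^rWf_\mu .
\]
Both $W-1$ and $V$ vanish at $r=0$ and are uniformly Lipschitz in $r$. With $\x=\x(y)$ and $\z=\x+r\theta$,
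\begin{align*}
\log W&=r\int_0^1a_\mu(\x+u(\z-\x))\,\dd u,\\
V&=r\int_0^1f_\mu(\x+u(\z-\x))\exp\Big(r\int_0^ua_\mu(\x+u'(\z-\x))\,\dd u'\Big)\dd u .
\end{align*}
These formulae show that
\begin{equation}\label{eq,WV}
|\partial_y^jW|+|\partial_y^jV|\lesssim\mu^j,\qquad 0\le j\le N,
\end{equation}
in two situations: when $\omega$ is fixed and $r=\tau$, and when $\z$ is fixed and $r\ge1/\mu$.

\begin{lemma}\label{lem,linear}
For $a,f\in\cX^t(M)$,
\[
e^{Ra_\mu}R_af=V(\tau)+I_Wf^\mu-I_Va^\mu+\mathcal{R},\qquad \|\mathcal{R}\|_{L^1(\dd\ell)}\lesssim\cE .
\]
\end{lemma}

\begin{proof}
On a chord let $u'+au=f$ and $\tilde u'+a_\mu\tilde u=f_\mu$, with $u(0)=\tilde u(0)=0$. Then $W\tilde u=V$ and $(u-\tilde u)'+a(u-\tilde u)=f^\mu-\tilde ua^\mu$. Solving this equation and multiplying by $W(\tau)$ gives the identity, with
\[
\mathcal{R}=\int_0^\tau(e^{-B}-1)(Wf^\mu-Va^\mu)\,\dd r,\qquad B(r)=\int_r^\tau a^\mu .
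\]

Fix $\phi\in C_c^\infty(\R)$ equal to $1$ on $[0,\pi]$. Lemma \ref{lem,average} gives $\|\phi B\|_{L^\infty}\lesssim|a^\mu|_\ell$. Since $(\phi B)'=\phi'B-\phi a^\mu$, also $\|\phi B\|_{H^\beta}\le\|\phi B\|_{H^{1-\beta}}\lesssim|a^\mu|_\ell$.

The description of $H^\beta$ by differences shows that $H^\beta\cap L^\infty$ is an algebra, on which Lipschitz functions vanishing at zero act boundedly. As $|\phi B|\lesssim1$, the norm of $e^{-\phi B}-1$ in this algebra is $O(|a^\mu|_\ell)$. The norms of $1_{[0,\tau]}W$ and $1_{[0,\tau]}V$ are $O(1)$ by Lemma \ref{lem,average}. Hence
\[
|\mathcal{R}|\lesssim|a^\mu|_\ell\big(|f^\mu|_\ell+|a^\mu|_\ell\big).
\]
By Lemma \ref{lem,average} and \eqref{eq,high}, the integral of the right side is $O(\mu^{-2\beta-2t})$.
\end{proof}

Fix $\chi\in C^\infty(\R)$ equal to $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$, and let $\chi_0(r)=\chi(r/r_0)$. For $n\in\cP_\mu$ define the boundary layer operator
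\[
Y_nh=\cT(n\,I_{\chi_0}h).
\]
It involves $h$ only within distance $2r_0$ of $\partial\Omega$. If $w$ vanishes for $r\ge2r_0$, then Fubini's theorem and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq,thin}
\|I_wh\|_{L^1(\dd\ell)}\lesssim\|w\|_{L^\infty}\,r_0^{1/2}\|h\|_{L^2}.
\end{equation}
For bounded $h$, the $j$th derivative in $y$ of $I_{\chi_0}h_\mu=\tau\int_0^1\chi_0(u\tau)h_\mu(\x+u\tau\theta)\,\dd u$ is $O(\mu^j\|h\|_{L^\infty})$, because $1/r_0\le\mu$. By Bernstein's inequality for $n$ and \eqref{eq,negligible},
\begin{equation}\label{eq,Ylow}
\|Y_nh_\mu\|_{L^1}\lesssim\mu^{-s-4}\|n\|_{L^\infty}\|h\|_{L^\infty}.
\end{equation}

\begin{lemma}\label{lem,layer}
Let $a,f\in\cX^t(M)$, $m\in\cM_\mu(K)$, $q=q_*m$ and $q_0=P_{\nu_0}q$. Assume either that $m=1$, or that the extension of $f$ is $C^{s'}$ in a neighbourhood of $\partial\Omega$. Then
\[
\big\|\cT(q\,e^{Ra_\mu}R_af)-Y_{q_0}f^\mu\big\|_{L^1}\lesssim\cE .
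\]
In the second case the constant also depends on the neighbourhood and on the $C^{s'}$ norm of $f$ there.
\end{lemma}

\begin{proof}
We insert the identity of Lemma \ref{lem,linear}. The remainder contributes $O(\cE)$. The term $V(\tau)$ contributes $O(\mu^{-s-4})$ by \eqref{eq,negligible} and \eqref{eq,WV}. It remains to study $\cT(qI_wh)$ for the three pairs
\[
(w,h)=(1,f^\mu),\quad(W-1,f^\mu),\quad(V,a^\mu).
\]
For $l\ge1$ let $r_l=2^lr_0$, $\nu_l=\mu r_l$, $q_l=P_{\nu_l}q$ and $\chi_l(r)=\chi(r/r_l)-\chi(r/r_{l-1})$. Then $I_w=\sum_{l\ge0}I_{\chi_lw}$, and only terms with $r_l\le2\pi$ occur.

\emph{Step 1: replacing $q$ by $q_l$ in the $l$th term.} By \eqref{eq,approx} and the Cauchy--Schwarz inequality, the error is at most a constant times
\begin{equation}\label{eq,replace}
\nu_l^{-\sigma}\|I_{\chi_lw}h\|_{L^2(\dd\ell)} .
\end{equation}
If $w$ is $W-1$ or $V$, then \eqref{eq,average} applies with $A,L\lesssim r_l$. So \eqref{eq,replace} is $O(\mu^{-\sigma-\beta-t}r_l^{3/2-\sigma-\beta})$, and the sum over $l$ is $O(\cE)$.

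Now let $w=1$. If $m=1$ then $q_l=q$ and there is no error. Otherwise $f$ is $C^{s'}$ near $\partial\Omega$, and we fix a sufficiently small $r_*>0$. There are boundedly many $l$ with $r_l>r_*$, and for each of them \eqref{eq,replace} is $O(\mu^{-\sigma-\beta-t})$. For $r_l\le r_*$ we write $f^\mu=\operatorname{div}Z$, where
\[
Z(\z)=\frac1\mu\int_0^1\!\!\int_{\R^2}v\,\rho(v)\,f(\z-uv/\mu)\,\dd v\,\dd u .
\]
By Taylor's theorem and the moment conditions on $\rho$, we have $|f^\mu|\lesssim\mu^{-s'}$ and $|Z|\lesssim\mu^{-1-s'}$ within distance $3r_l$ of $\partial\Omega$. Take a cutoff $\phi$ supported in that region, equal to $1$ within distance $2r_l$ of $\partial\Omega$, with $|\nabla\phi|\lesssim1/r_l\le\mu$. Then $h'=\operatorname{div}(\phi Z)$ satisfies $I_{\chi_l}h'=I_{\chi_l}f^\mu$ and
\[
\|h'\|_{L^2}\lesssim r_l^{1/2}\mu^{-s'},\qquad\|h'\|_{H^{-1}}\lesssim r_l^{1/2}\mu^{-1-s'} .
\]
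Interpolation gives $\|h'\|_{H^{-\beta}}\lesssim r_l^{1/2}\mu^{-\beta-s'}$. By \eqref{eq,average}, the quantity \eqref{eq,replace} is then at most a constant times
\[
\nu_l^{-\sigma}r_l^{1-\beta}\mu^{-\beta-s'}=\mu^{-1-s'}\nu_l^{1-\sigma-\beta}.
\]
Since $\sigma+\beta>1$, the sum over $l\ge0$ is $O(\cE)$ by \eqref{eq,errors}.

\emph{Step 2: the terms with $l\ge1$.} We apply \eqref{eq,kernel} to $\cT(q_lI_{\chi_lw}h)$. On the support of $\chi_l$, the distance $r$ is comparable to $r_l$ and is at least $1/\mu$. By \eqref{eq,zeta}, the $j$th derivative of $y\mapsto q_l(y,\omega(y))$ there is $O((\nu_l/r_l)^j)=O(\mu^j)$. Together with \eqref{eq,WV}, this shows that the $N$th derivative of the bracket in \eqref{eq,kernel} is $O(\mu^N/r_l)$. By \eqref{eq,negligible}, these terms contribute $O(\mu^{-s-4}\sum_l r_l^{-1})=O(\mu^{-s-3})$ in total.

\emph{Step 3: the terms with $l=0$.} If $w$ is $W-1$ or $V$, then $|\chi_0w|\lesssim r_0$. So \eqref{eq,thin} bounds the term by a constant times $r_0^{3/2}\mu^{-t}\le\cE$. The only term left is $Y_{q_0}f^\mu$.
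\end{proof}

We can now prove the consistency condition. It holds for all coefficients in the a priori class.

\begin{lemma}\label{lem,consistent}
For all $a,f\in\cX^t(M)$ we have $J_\mu(e^{Ra_\mu},R_af)\lesssim\mu^{-\eta}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem,layer} with $m=1$, it suffices to show that $\|Y_{q_*}f^\mu\|_{L^1}\lesssim\cE$. In this case the bracket in \eqref{eq,kernel} is $G(\zeta)$, where
\[
G(\zeta)=\chi_0(|\zeta|)\,G_0(\zeta),\qquad G_0(\zeta)=(\operatorname{Re}\zeta)^2/\bar\zeta^{\,3}.
\]
It vanishes unless $\z=\x(y_0)+p\,e_2(y_0)$ for some $y_0$ and some $0<p\le2r_0$. For such $\z$ we claim that
\begin{equation}\label{eq,claim}
\|\psi_\lambda*G(\zeta)\|_{L^1}\lesssim r_0 .
\end{equation}
Given this, the Cauchy--Schwarz inequality in $\z$ yields $\|Y_{q_*}f^\mu\|_{L^1}\lesssim r_0^{3/2}\mu^{-t}\le\cE$, as required.

Put $v=y-y_0$ and $\zeta_0=p-iv$. For $|v|\le\pi$ the moduli of $\zeta$ and $\zeta_0$ are comparable, and \eqref{eq,zeta} gives $\zeta=\zeta_0+O(|\zeta_0|^2)$. Since $|\nabla G(\zeta)|\lesssim|\zeta|^{-2}$, the difference $G(\zeta)-G(\zeta_0)$ is bounded, and it is supported where $|v|\lesssim r_0$. So it is enough to prove \eqref{eq,claim} for $G(\zeta_0)$, as a function of $v\in\R$.

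The function
\[
G_0(\zeta_0)=\frac{p^2}{(p+iv)^3}=\frac{p^2}{2}\int_0^\infty\xi^2e^{-p\xi}e^{-i\xi v}\,\dd\xi
\]
has only negative frequencies, so $\psi_\lambda*G_0(\zeta_0)=0$. The $N$th derivative of $(G_0-G)(\zeta_0)$ is $O((r_0+|v|)^{-1-N})$, which has $L^1$ norm $O(r_0^{-N})=O(\mu^N)$. Now \eqref{eq,negligible} gives $\|\psi_\lambda*G(\zeta_0)\|_{L^1}\lesssim\mu^{-s-4}\le r_0$.
\end{proof}

\subsection{A lower bound for almost every source}\label{subsec,random}

For a bounded function $n$ on $\T$ and an integer $j\ge0$, define
\[
c_j[n](y)=\int_{-\pi/2}^{\pi/2}n(y,\omega)\,e^{i(2j+3)\omega}\cos\omega\,\dd\omega .
\]
We show that the boundary layer of a typical source controls all of these coefficients. Constants in this subsection do not depend on $j$ or $n$.

\begin{lemma}\label{lem,variance}
If $n\in\cP_\mu$ and $\|n\|_{L^\infty}\le1$, then for all $j\ge0$
\[
\|c_j[n]\|_{L^1}\lesssim(1+j)^{N_0}\big(\lambda^{1+s}\,\E\|Y_nX\|_{L^1}+\nu_0^{-1}\big).
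\]
\end{lemma}

\begin{proof}
Let $F_j(u)=L_j(2u)e^{-u}$ for $u\ge0$, where $L_j$ is the Laguerre polynomial. These functions are orthogonal in $L^2(0,\infty)$ with equal norms, and $F_j'=-F_j-2\sum_{l<j}F_l$. Hence $\|F_j\|_{H^l(0,\infty)}\lesssim(1+j)^l$ for $l\le N_0$. The three-term recurrence gives $\|u^2F_j\|_{L^2}\lesssim(1+j)^2$. Therefore
\begin{equation}\label{eq,Laguerre}
\|F_j\|_{C^1[0,\infty)}+\int_0^\infty u|F_j(u)|\,\dd u\lesssim A_j:=(1+j)^2 .
\end{equation}
We extend $F_j$ to $\R$ so that $\|F_j\|_{H^{N_0}(\R)}\lesssim(1+j)^{N_0}$. The Laplace transform $\int_0^\infty L_j(2u)e^{-pu}\dd u=(p-2)^j/p^{j+1}$, evaluated at $p=1-i\tan\omega$, gives for $k>0$
\begin{equation}\label{eq,Laplace}
\int_0^\infty F_j(kr\cos\omega)\,e^{ikr\sin\omega}\,\dd r=\frac{(-1)^j}{k}\,e^{i(2j+1)\omega}.
\end{equation}

Fix $y_0$ and use coordinates $\z=\x(y_0)+z_1e_1(y_0)+z_2e_2(y_0)$, so that $\Omega\subset\{z_2>0\}$. For $k\in[\lambda,2\lambda]$ let $h(\z)=e^{ikz_1}F_j(kz_2)$. Writing $y=y_0+v$, we have
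\[
Y_nh(y_0)=\int_\R\psi_\lambda(-v)\int_{-\pi/2}^{\pi/2}n(y,\omega)\,e^{2i\omega}\cos\omega\int_0^\tau\chi_0(r)\,h(\x(y)+r\theta)\,\dd r\,\dd\omega\,\dd v .
\]
We make four successive replacements in this integral, estimating the errors with \eqref{eq,Laguerre}.
\begin{enumerate}
\item Replace $\x(y)+r\theta$ by $(v+r\sin\omega,\,r\cos\omega)$. The two points differ by $O(v^2+r|v|)$, and $|\nabla h|\lesssim\lambda A_j$. The error is $O(A_jr_0^2)$.
\item Replace $n(y,\omega)$ by $n(y_0,\omega)$. By Bernstein's inequality the error is $O(A_jr_0\nu_0/\lambda)=O(A_jr_0^2)$.
\item Replace $\tau$ by $\infty$. This matters only where $\cos\omega\lesssim r_0$, so the error is $O(A_jr_0^2)$.
\item Remove $\chi_0$. The error is at most a constant times
\[
\frac1k\int_{-\pi/2}^{\pi/2}\int_{kr_0\cos\omega}^\infty|F_j(u)|\,\dd u\,\dd\omega\lesssim\frac{A_j}{k^2r_0}.
\]
\end{enumerate}
Both $r_0^2$ and $1/(k^2r_0)$ are at most $1/(\lambda\nu_0)$. Using \eqref{eq,Laplace} and $\hat\psi(k/\lambda)=1$, we obtain
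\begin{equation}\label{eq,flat}
Y_nh(y_0)=\frac{(-1)^j}{k}\,c_j[n](y_0)+O\Big(\frac{A_j}{\lambda\nu_0}\Big).
\end{equation}

The functional $h\mapsto Y_nh(y_0)$ is integration against some $\Psi\in L^1(\Omega)$. Put $\check\Psi(\xi)=\int\Psi e^{i\xi\cdot\z}\dd\z$. Then $Y_nh(y_0)=(2\pi)^{-1}\int\check\Psi(k,ku)\hat F_j(u)\,\dd u$, so the Cauchy--Schwarz inequality gives
\[
|Y_nh(y_0)|^2\lesssim\|F_j\|_{H^{1+s}}^2\,k^{1+2s}\int|\check\Psi(k,\xi_2)|^2S(k,\xi_2)\,\dd\xi_2 .
\]
We integrate over $k\in[\lambda,2\lambda]$ and use \eqref{eq,flat}. Since $\E|Y_nX(y_0)|^2=\int|\check\Psi|^2S\,\dd\xi$ and $N_0\ge\max(2,1+s)$, the result is
\[
|c_j[n](y_0)|\lesssim(1+j)^{N_0}\Big(\lambda^{1+s}\big(\E|Y_nX(y_0)|^2\big)^{1/2}+\nu_0^{-1}\Big).
\]
The $L^1$ and $L^2$ norms of a centred Gaussian vector in $\mathbb{C}$ are comparable. Integration in $y_0$ finishes the proof.
\end{proof}

The multiplier will depend on the unknown coefficients, so we need the bound to hold for all $n$ at once. We use Gaussian concentration in the following form \cite[Section 7.1]{Ledoux}. If $U$ is the supremum of a bounded countable Gaussian family, not necessarily centred, whose variances are at most $\varsigma^2$, then
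\[
\mathbb{P}(U\le\E U-u)\le e^{-u^2/(2\varsigma^2)},\qquad u>0.
\]

\begin{lemma}\label{lem,random}
With probability one there are $C$ and $\mu_0$ such that
\[
\|c_j[n]\|_{L^1}\le C(1+j)^{N_0}\big(\lambda^{1+s}\|Y_n(f^*+X)\|_{L^1}+\nu_0^{-1}\|n\|_{L^\infty}\big)
\]
for all $\mu\ge\mu_0$, all $n\in\cP_\mu$ and all $j\ge0$.
\end{lemma}

\begin{proof}
By homogeneity we may assume that $\|n\|_{L^\infty}=1$. Put $U_n=\|Y_n(f^*+X)\|_{L^1}$. Since $X$ and $-X$ have the same law, the triangle inequality gives $\E U_n\ge\E\|Y_nX\|_{L^1}$.

The variable $U_n$ is the supremum of $\operatorname{Re}\int\phi\,Y_n(f^*+X)\,\dd y$ over a countable set of functions with $|\phi|\le1$. By the upper bound on $S$ and duality, these variables have standard deviations at most
\[
\varsigma\lesssim\sup\{\|Y_nh\|_{L^1}:\|h\|_{H^{1+s}(\R^2)}\le1\}.
\]
Such $h$ satisfy $\|h\|_{L^\infty}\lesssim1$ and $\|h^\mu\|_{L^2}\lesssim\mu^{-1-s}$. So \eqref{eq,thin} and \eqref{eq,Ylow} give $\varsigma\lesssim r_0^{1/2}\mu^{-1-s}$. With $u=\lambda^{-1-s}\nu_0^{-1}$ we get $u^2/\varsigma^2\gtrsim\mu^{1-2\eta}\nu_0^{-3}\ge\mu^{1/2}$. Hence, for some $c>0$,
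\begin{equation}\label{eq,tail}
\mathbb{P}\big(U_n\le\E\|Y_nX\|_{L^1}-u\big)\le e^{-c\mu^{1/2}} .
\end{equation}

The space $\cP_\mu$ has dimension $O(\nu_0^2)=O(\mu^{1/4})$. Its unit sphere for the $L^\infty$ norm therefore has a $u$-net with at most $\exp(C\mu^{1/4}\log\mu)$ elements. By a union bound and the Borel--Cantelli lemma, almost surely, for all large $\mu$, the event in \eqref{eq,tail} occurs for no element of the net. Lemma \ref{lem,variance} then gives the claim on the net.

Changing $n$ by at most $u$ changes $U_n$ by $O(u\|f^*+X\|_{L^\infty(\Omega)})$ and changes $\|c_j[n]\|_{L^1}$ by $O(u)$. Both changes are absorbed by the term $\nu_0^{-1}$.
\end{proof}

\subsection{Determination of $a$ and $f$}\label{subsec,determine}

From now on we fix a realisation for which Lemma \ref{lem,random} holds and $X$ has its almost sure H\"older regularity. We also fix a source $f\in\cX^t$ which agrees with $f^*+X$ near $\partial\Omega$. By a partition of unity, $f$ has an extension in $H^t\cap L^\infty$ which equals $f^*+X$ in a full neighbourhood of $\partial\Omega$, and we use this extension. Constants may now depend on $f$.

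\begin{lemma}\label{lem,multiplier}
Let $\gamma_0=1/(21(N_0+2))$. For all large $\mu$, all $a\in\cX^t(M)$ and all $m\in\cM_\mu(K)$,
\[
\|m-e^{Ra}\|_{L^2(\dd\ell)}\lesssim\big(J_\mu(m,R_af)+\mu^{-\eta}\big)^{\gamma_0}.
\]
\end{lemma}

\begin{proof}
Put $\Theta=J_\mu(m,R_af)+\mu^{-\eta}$. We may assume that $\Theta\le1$. Let $\tilde m=me^{-Ra_\mu}$, which is admissible by Lemma \ref{lem,admissible}, and let $q=q_*\tilde m$ and $q_0=P_{\nu_0}q$.

Lemma \ref{lem,layer} and \eqref{eq,Ylow} give $\lambda^{1+s}\|Y_{q_0}f\|_{L^1}\lesssim\Theta$. For large $\mu$ we have $Y_{q_0}f=Y_{q_0}(f^*+X)$, so Lemma \ref{lem,random} applies to $q_0$. Using \eqref{eq,approx} and $\nu_0^{-\sigma}\le\mu^{-\eta}$ to pass from $q_0$ to $q$, we find
\[
\|c_j[q]\|_{L^1}\lesssim(1+j)^{N_0}\Theta .
\]
The functions $c_j[q]$ are uniformly bounded, and $c_j[P_\nu q]=0$ for $j\ge2\nu$. By Bessel's inequality and \eqref{eq,approx},
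\[
\sum_{j\ge0}\|c_j[q]\|_{L^2}^2\lesssim\nu^{N_0+1}\Theta+\nu^{-1}
\]
for every $\nu\ge1$. Taking $\nu=\Theta^{-1/(N_0+2)}$ bounds the sum by a constant times $\delta^2$, where $\delta=\Theta^{1/(2N_0+4)}$.

Now $c_j[q]=\int\tilde m\cos^2\omega\,e^{2i(j+2)\omega}\,\dd\omega$. Since $\tilde m$ is real, these integrals and their conjugates give all Fourier coefficients of $\tilde m\cos^2\omega$ except those of $1$ and $e^{\pm2i\omega}$. Thus
\begin{equation}\label{eq,quadratic}
(\tilde m-1)\cos^2\omega=p_0(y)\sin^2\omega+p_1(y)\sin\omega\cos\omega+p_2(y)\cos^2\omega+\mathcal{R}',
\end{equation}
with $\|\mathcal{R}'\|_{L^2(\T)}\lesssim\delta$.

We estimate $p=(p_0,p_1,p_2)$ using nearly tangent lines. Let $0<\epsilon\le1$ and take $L^2$ norms over the set $\{0<\cot\omega<\epsilon\}$. The left side of \eqref{eq,quadratic} is $O(\cos^3\omega)$, so its norm is $O(\epsilon^{7/2})$. The first three terms on the right equal $\sin^2\omega$ times a quadratic polynomial in $\cot\omega$. By scaling, their sum has norm at least a constant times $\epsilon^{5/2}\|p\|_{L^2}$. Hence $\|p\|_{L^2}\lesssim\epsilon+\delta\epsilon^{-5/2}$.

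Choosing $\epsilon=\delta^{2/7}$ gives $\|(\tilde m-1)\cos^2\omega\|_{L^2(\T)}\lesssim\delta^{2/7}$. As $|\tilde m-1|^3\lesssim|\tilde m-1|\cos^2\omega$, it follows that
\[
\|\tilde m-1\|_{L^6(\T)}\lesssim\delta^{2/21}=\Theta^{\gamma_0}.
\]
Finally, $\|e^{Ra_\mu}-e^{Ra}\|_{L^2(\dd\ell)}\lesssim\mu^{-\sigma}\le\Theta^{\gamma_0}$ by Lemma \ref{lem,admissible}.
\end{proof}

The last ingredient is stability when the attenuation is known. We use Novikov's formula \cite{Novikov} in the form given by Natterer \cite{Natterer01}. Label lines by $(p,\theta)$, where $p=\z\cdot\theta_\perp$ and $\theta_\perp$ is $\theta$ rotated by $\pi/2$. Let $\mathcal{H}$ be the Hilbert transform in $p$ and put $\Lambda=(Ra+i\mathcal{H}Ra)/2$. For $a,h\in C_c^\infty(\R^2)$, with all transforms taken over whole lines,
\begin{equation}\label{eq,Novikov}
h(\z)=\frac1{4\pi}\operatorname{Re}\operatorname{div}\int_{\mathbb{S}^1}\theta_\perp\,e^{Da(\z,\theta)}\big(e^{-\Lambda}\mathcal{H}e^{\Lambda}R_ah\big)(\z\cdot\theta_\perp,\theta)\,\dd\theta .
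\end{equation}

\begin{lemma}\label{lem,known}
Let $t_0=\min(t,1/4)$ and $\gamma_2=t_0/(2+2t_0)$. For all $a,h\in\cX^t(M)$,
\[
\|h\|_{L^2(\Omega)}\lesssim\|R_ah\|_{L^1(\dd\ell)}^{\gamma_2}.
\]
\end{lemma}

\begin{proof}
First let $a$ and $h$ be smooth and supported in a fixed disc. We have $|e^{\pm\Lambda}|=e^{\pm Ra/2}$, and $\mathcal{H}$ is bounded on $L^2$. So \eqref{eq,Novikov} gives $\|h\|_{H^{-1}}\le C\|R_ah\|_{L^2(\dd\ell)}$, where $C$ depends only on the disc and on $\|a\|_{L^\infty}$. By mollification and dominated convergence, the same inequality holds for bounded $a$ and $h$ supported in $\overline\Omega$.

The zero extension of $h\in\cX^t(M)$ is bounded in $H^{t_0}$, because $1_\Omega$ belongs to the algebra $H^{t_0}\cap L^\infty$. The lemma follows by interpolating between $H^{-1}$ and $H^{t_0}$ and using $\|R_ah\|_{L^2}^2\lesssim\|R_ah\|_{L^1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
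Let $\varepsilon>0$ be an upper bound for $\|R_af-R_bg\|_{L^1(\dd\ell)}$. The left side of \eqref{eq,main} is bounded, so we may assume that $\varepsilon$ is small. Let $\mu$ be the largest power of $2$ with
\begin{equation}\label{eq,mu}
\mu^{1+s+2\eta}\,\varepsilon\le1 .
\end{equation}
Then $\lambda^{1+s}\varepsilon\le\mu^{-\eta}$. Applying Lemma \ref{lem,consistent} to $(b,g)$, we get
\[
J_\mu(e^{Rb_\mu},R_af)\le J_\mu(e^{Rb_\mu},R_bg)+C\lambda^{1+s}\varepsilon\lesssim\mu^{-\eta}.
\]
Lemmas \ref{lem,admissible} and \ref{lem,multiplier} now give
\[
\|Ra-Rb\|_{L^2(\dd\ell)}\lesssim\varepsilon^{\gamma_1},\qquad\gamma_1=\frac{\eta\gamma_0}{1+s+2\eta}.
\]
By Lemma \ref{lem,known} with zero attenuation, $\|a-b\|_{L^2}\lesssim\varepsilon^{\gamma_1\gamma_2}$. Since $|R_af-R_bf|\lesssim R|a-b|$ on every line,
\[
\|R_b(f-g)\|_{L^1(\dd\ell)}\lesssim\varepsilon+\|a-b\|_{L^1}\lesssim\varepsilon^{\gamma_1\gamma_2}.
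\]
A second use of Lemma \ref{lem,known} proves \eqref{eq,main} with $\gamma=\gamma_1\gamma_2^2$.
\end{proof}

\section{Reconstruction Method}\label{sec,method}

Lemma \ref{lem,multiplier} holds for every admissible multiplier, whether or not it is the exponential of a Radon transform. We can therefore drop that nonlinear constraint and minimise a seminorm over a convex set. This gives Algorithm \ref{alg}, in which steps 3, 4 and 5 are convex problems.

\begin{algorithm}[H]
\caption{Reconstruction by convex minimisation}\label{alg}
\begin{algorithmic}[1]
\State Input data $d$, a noise level $0<\varepsilon\le1$, and the numbers $s$, $t$, $M$.
\State Choose $\mu$ as in \eqref{eq,mu} and $K_0$ as in Lemma \ref{lem,admissible}.
\State Find $\hat m$ minimising $J_\mu(m,d)$ over $m\in\cM_\mu(K_0)$.
\State Find $\hat a$ minimising $\|Rb-\log\max(\hat m,e^{-\pi M})\|_{L^1(\dd\ell)}$ over $b\in\cX^t(M)$.
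\State Find $\hat f$ minimising $\|R_{\hat a}g-d\|_{L^1(\dd\ell)}$ over $g\in\cX^t(M)$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm2}
In the setting of Theorem \ref{thm1}, the following holds with probability one. For every $M$ and every $f\in\cX^t(M)$ which agrees with $f^*+X$ near $\partial\Omega$, there is a constant $C$ such that, whenever $a\in\cX^t(M)$ and $\|d-R_af\|_{L^1(\dd\ell)}\le\varepsilon$, the output of Algorithm \ref{alg} satisfies
\[
\|\hat a-a\|_{L^2(\Omega)}+\|\hat f-f\|_{L^2(\Omega)}\le C\varepsilon^\gamma .
\]
It is enough that each objective is minimised to within $\varepsilon$ of its infimum.
\end{theorem}

\begin{proof}
We may again assume that $\varepsilon$ is small. By \eqref{eq,mu}, the functionals $J_\mu(\cdot,d)$ and $J_\mu(\cdot,R_af)$ differ by $O(\mu^{-\eta})$ on $\cM_\mu(K_0)$. This set contains $e^{Ra_\mu}$, so Lemma \ref{lem,consistent} gives $J_\mu(\hat m,R_af)\lesssim\mu^{-\eta}$. By Lemma \ref{lem,multiplier}, $\|\hat m-e^{Ra}\|_{L^2(\dd\ell)}\lesssim\varepsilon^{\gamma_1}$.

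Since $e^{Ra}\ge e^{-\pi M}$, the objective in step 4 is $O(\varepsilon^{\gamma_1})$ at $b=a$, and hence also at $\hat a$. Thus $\|R(\hat a-a)\|_{L^1(\dd\ell)}\lesssim\varepsilon^{\gamma_1}$, and Lemma \ref{lem,known} gives $\|\hat a-a\|_{L^2}\lesssim\varepsilon^{\gamma_1\gamma_2}$.

The objective in step 5 is then $O(\varepsilon^{\gamma_1\gamma_2})$ at $g=f$, and hence also at $\hat f$. Applying Lemma \ref{lem,known} to $R_{\hat a}(\hat f-f)$ completes the proof.
\end{proof}

The data $d$ need not lie in the range of any AtRT. The algorithm uses neither $f^*$ nor the covariance of $X$, apart from its order $s$.

\section{Examples}\label{sec,examples}

\subsection{A radial exceptional case}

The following instance of the known radial obstruction shows that some sources must be excluded. Let $\Omega$ be the unit disc, $a=c>0$ and $f=1$. Then $R_af=(1-e^{-c\tau})/c$. For $k\ge1$, the Radon transform of $(1-|\z|^2)^{(k-1)/2}$ is $B_k(\tau/2)^k$, where $B_k=\int_{-1}^1(1-u^2)^{(k-1)/2}\dd u$. Hence $R_af=R_0g$ for
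\[
g(\z)=\sum_{k\ge1}\frac{2^k(-c)^{k-1}}{k!\,B_k}\,(1-|\z|^2)^{(k-1)/2}.
\]
This function is bounded and has bounded variation, so \eqref{eq,main} fails for $f=1$ when $t<1/2$. By Theorem \ref{thm1}, it holds almost surely for $f=1+X$, however small the amplitude of $X$. For small amplitude, this source is positive with probability close to one.

\subsection{Multi-bang attenuation}

Let $0<s<1$ and choose $t$ with $s/2<t<\min(s,1/2)$, so that \eqref{eq,range} holds. Then $\cX^t$ contains all the multi-bang attenuations and piecewise $C^2$ sources of \cite{HR22} which are supported in $\overline\Omega$. Let $f_0$ be such a source whose interior interfaces do not reach $\partial\Omega$, and let $\phi$ be a smooth cutoff equal to $1$ near $\partial\Omega$.

For almost every $f=f_0+\phi X$, Theorems \ref{thm1} and \ref{thm2} apply to all multi-bang attenuations simultaneously. The constants depend on the attenuation only through bounds for its size and total variation. The interfaces need only have finite total length, and neither the admissible values nor a non-cancellation condition is needed.

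\subsection{Smoother coefficients}

Let $k>0$ and choose $t<k<t+\min(t,1/2)$. Fix $\beta$ and $\sigma$ satisfying \eqref{eq,betasigma} with $s=k$. They remain valid for slightly larger $s$, with $\eta$ bounded away from zero, so we can arrange that $s'<k<s$. The proofs use only that $f^*$ is locally in $C^{s'}\cap H^t$, and so they apply to every $f^*\in C^k$.

Consequently, the sources in $C^k(\overline\Omega)$ for which \eqref{eq,main} fails on some bounded subset of $C^k(\overline\Omega)$ form a null set for every translate of one Gaussian measure on that space. In particular, the sources for which the identification problem is globally H\"older stable are dense in $C^k(\overline\Omega)$, for every $k>0$.

\section{Conclusion}

For almost every source reaching the boundary of a strictly convex body, SPECT data determine both attenuation and source with global H\"older stability. The nonlinear part of the problem reduces to finding the multiplier $e^{Ra}$, and this can be done by convex minimisation.

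The best exponent in \eqref{eq,main} remains unknown, as does the behaviour of the problem at typical $C^\infty$ sources. We have not tested Algorithm \ref{alg} numerically. Its accuracy at realistic resolution and noise levels, and its use as an initial guess for the multi-bang method of \cite{HR20}, would be worth investigating.

\begin{thebibliography}{99}

\bibitem{ABK} E.~V. Arbuzov, A.~L. Bukhgeim and S.~G. Kazantsev. Two-dimensional tomography problems and the theory of $A$-analytic functions. \emph{Siberian Adv. Math.} 8 (1998), 1--20.

\bibitem{BalJollivet} G. Bal and A. Jollivet. Combined source and attenuation reconstructions in SPECT. In \emph{Tomography and Inverse Transport Theory}, Contemp. Math. 559, AMS, 2011.

\bibitem{Bony} J.-M. Bony. Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires. \emph{Ann. Sci. \'Ecole Norm. Sup.} 14 (1981), 209--246.

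\bibitem{Bukhgeim} A.~L. Bukhgeim. Inverse gravimetry approach to attenuated tomography. In \emph{Tomography and Inverse Transport Theory}, Contemp. Math. 559, AMS, 2011.

\bibitem{Censor} Y. Censor, D.~E. Gustafson, A. Lent and H. Tuy. A new approach to the emission computerized tomography problem: simultaneous calculation of attenuation and activity coefficients. \emph{IEEE Trans. Nucl. Sci.} 26 (1979), 2775--2779.

\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame and R. Sentis. Regularity of the moments of the solution of a transport equation. \emph{J. Funct. Anal.} 76 (1988), 110--125.

\bibitem{PGET} T. Heikkil\"a, T. Helin, S. Holman, S.~R. Jathar and J. Railo. Singular stability estimates for passive gamma emission tomography of spent nuclear fuel. arXiv:2610.26276, 2026.

\bibitem{Hertle} A. Hertle. The identification problem for the constantly attenuated Radon transform. \emph{Math. Z.} 197 (1988), 13--19.

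\bibitem{HR20} S. Holman and P. Richardson. Emission tomography with a multi-bang assumption on attenuation. arXiv:2001.04190, 2020.

\bibitem{HR22} S. Holman and P. Richardson. Simultaneous recovery of attenuation and source density in SPECT. arXiv:2206.10208, 2022.

\bibitem{LPS} M. Lassas, L. P\"aiv\"arinta and E. Saksman. Inverse scattering problem for a two dimensional random potential. \emph{Comm. Math. Phys.} 279 (2008), 669--703.

\bibitem{Ledoux} M. Ledoux. \emph{The Concentration of Measure Phenomenon}. AMS, 2001.

\bibitem{Natterer83} F. Natterer. Computerized tomography with unknown sources. \emph{SIAM J. Appl. Math.} 43 (1983), 1201--1212.

\bibitem{Natterer01} F. Natterer. Inversion of the attenuated Radon transform. \emph{Inverse Problems} 17 (2001), 113--119.

\bibitem{Novikov} R.~G. Novikov. An inversion formula for the attenuated X-ray transformation. \emph{Ark. Mat.} 40 (2002), 145--167.

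\bibitem{Rolland} J.~P. Rolland and H.~H. Barrett. Effect of random background inhomogeneity on observer detection performance. \emph{J. Opt. Soc. Amer. A} 9 (1992), 649--658.

\bibitem{Sadiq} K. Sadiq and A. Tamasan. On the range of the attenuated Radon transform in strictly convex sets. \emph{Trans. Amer. Math. Soc.} 367 (2015), 5375--5398.

\bibitem{Sharafutdinov} V.~A. Sharafutdinov. \emph{Integral Geometry of Tensor Fields}. VSP, 1994.

\bibitem{Solmon} D.~C. Solmon. The identification problem for the exponential Radon transform. \emph{Math. Methods Appl. Sci.} 18 (1995), 687--695.

\bibitem{Stefanov} P. Stefanov. The identification problem for the attenuated X-ray transform. \emph{Amer. J. Math.} 136 (2014), 1215--1247.

\bibitem{Welch} A. Welch, R. Clack, F. Natterer and G.~T. Gullberg. Toward accurate attenuation correction in SPECT without transmission measurements. \emph{IEEE Trans. Med. Imaging} 16 (1997), 532--541.

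\end{thebibliography}
\end{document}
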